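\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{inthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Moduli of sheaves and hyperk\"ahler limits]
{Short Proofs of Perego's Conjecture and of the Limit Theorem for
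Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, independent proofs of two theorems of Liu and Shen.
The first is Perego's conjecture that the compact moduli spaces of
stable sheaves on a K3 surface studied by Perego and Toma are
K\"ahler. On a nonprojective surface, we embed such a space in a moduli
space of stable vector bundles by taking universal extensions. The
second says that a strongly Gauduchon limit of compact hyperk\"ahler
manifolds has a hyperk\"ahler bimeromorphic model. We find the graph of
the bimeromorphic map inside a Lelong level set of one positive
$(1,1)$-current.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A compact K\"ahler manifold is called \emph{hyperk\"ahler} here if it is
simply connected and its holomorphic two-forms are the multiples of one
symplectic form. Many examples arise from a K3 surface $S$ as moduli
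spaces $M_v(S,\omega)$ of torsion-free sheaves with Mukai vector $v$
that are slope-stable for a K\"ahler class $\omega$. Perego and Toma
\cite{PT} extended much of this theory to nonprojective $S$, but could
provide a K\"ahler metric only on the locus of vector bundles. Perego
conjectured that the whole space is K\"ahler
\cite[Conjecture~1.1]{Per}, and Liu and Shen proved it
\cite[Theorem~1]{LS}.

\begin{inthm}\label{moduli theorem}
Let $v=(r,\xi,a)$ be a Mukai vector on a K3 surface $S$, where $r>0$,
$\xi\in\NS(S)$, and no integer greater than one divides both $r$ and
$\xi$. Suppose that $\omega$ is a $v$-generic K\"ahler class and that
$M_v(S,\omega)$ is nonempty of positive dimension. Then $M_v(S,\omega)$
is a compact hyperk\"ahler manifold of $K3^{[n]}$-type, with
$2n=v^2+2$.
\end{inthm}

Their proof passes through a result of independent interest
\cite[Theorem~2]{LS}. A compact complex manifold $X$ is a \emph{limit of
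compact hyperk\"ahler manifolds} if it is the fiber $X_0$ of a proper
holomorphic submersion whose fibers $X_{t_i}$ are hyperk\"ahler along
some sequence $t_i\to0$. It is \emph{strongly Gauduchon} if, with
$d=\dim X$, some closed real $(2d-2)$-form $\Psi$ on $X$ has
$\Psi^{d-1,d-1}>0$.

\begin{inthm}\label{limit theorem}
Every strongly Gauduchon limit of compact hyperk\"ahler manifolds is
bimeromorphic to a compact hyperk\"ahler manifold, and hence lies in the
Fujiki class $\mathcal C$.
\end{inthm}

This is a case of a conjecture of Soldatenkov and Verbitsky
\cite[Conjecture~1.2]{SV}. The analytic core of its proof in \cite{LS} is
a compactness theorem for holomorphic maps of bounded energy
\cite[Proposition~3.3]{LS}. That theorem combines small-energy regularity
for harmonic maps, Siu's analyticity theorem, the Sacks--Uhlenbeck
theorem on removable singularities, and Shiffman's theorem on separately
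meromorphic maps. Li \cite{Li} and Liu--Shen \cite{LS2} have since removed
the strongly Gauduchon hypothesis and treated all K\"ahler manifolds with
$c_1=0$. Both papers rely on the same compactness theorem, together with
further mass estimates. To pass from Theorem~\ref{limit theorem} to
Theorem~\ref{moduli theorem}, the paper \cite{LS} proves a decomposition
of the diagonal in Bott--Chern cohomology, positivity of two determinant
classes on curves, and a K\"ahlerness criterion based on the chamber
structure of the positive cone.

We prove both theorems in the generality of \cite{LS}. Our proof of
Theorem~\ref{moduli theorem} needs none of the steps just listed, and does
not use Theorem~\ref{limit theorem}. When $S$ is not projective, we choose
a vector bundle $E$ and replace each sheaf $F$ in the moduli space by the
universal extension
$$
0\longrightarrow\Ext^1(F,E)^*\otimes E\longrightarrow G_F
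\longrightarrow F\longrightarrow0 .
$$
For suitable $E$ and $\omega$, every $G_F$ is a stable vector bundle, and
$F\mapsto G_F$ is an embedding. The Weil--Petersson metric on the moduli
space of bundles then restricts to a K\"ahler metric on $M_v(S,\omega)$.
The tools are classical. Local freeness is proved as in Serre's
construction \cite[Section~5.1]{HL}, and stability comes from a numerical
condition that Yoshioka used for universal extensions on projective K3
surfaces \cite[Section~2]{Yos}. The bundle $E$ is one of the irreducible
bundles of \cite{PT}. Such a bundle also occurs in \cite[Section~5]{LS},
where it serves to build a universal family.

For Theorem~\ref{limit theorem} we keep the plan of \cite{Per,LS}. The
Torelli theorem gives isomorphisms $f_i:X_i\to Y_i$, where $X_i\to X$ and
the $Y_i$ converge to a hyperk\"ahler manifold $Y$, and one takes a limit
of the $f_i$. We simplify the two main steps. First, linear algebra shows
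that the periods of the $X_i$ do not degenerate, in place of the estimate
for Ricci-flat metrics in \cite{LS}. Second, we attach to $f_i$ a closed
positive $(1,1)$-current on $X_i\times Y_i$ with a logarithmic pole along
the graph. These currents subconverge, and Siu's theorem applied to the
limit yields the graph of a meromorphic map. No regularity or extension
theorem for maps is needed. The idea of using a $(1,1)$-current singular
along the diagonal of a product is borrowed from Demailly and P\u aun
\cite{DP}.

Section~\ref{preliminaries} states the standard results that we quote;
none is taken from \cite{LS,LS2,Li}. Section~\ref{periods} treats the
periods, Section~\ref{compactness} the compactness theorem, and
Section~\ref{limit proof} completes the proof of
Theorem~\ref{limit theorem}. Sections~\ref{extensions}
and~\ref{moduli proof} prove Theorem~\ref{moduli theorem} and can be read
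directly after Section~\ref{preliminaries}.

\section{Preliminaries}\label{preliminaries}

\subsection{Families of compact complex manifolds}
A \emph{family} is a proper holomorphic map $\X\to B$ to a reduced complex
space, with connected fibers of positive dimension, which locally on $\X$
is the projection from the product of a ball and an open subset of $B$.
Singular bases are allowed so that we can use the Kuranishi family, which
is complete at every point of its sufficiently small base \cite{Kur}.

We write $X_i\to X$ when $X=X_0$ and $X_i=X_{t_i}$ in a family, with
$t_i\to0$. Cover $X$ by finitely many product charts, each relatively
compact in a larger one. For large $i$ the corresponding balls are
holomorphic charts covering $X_i$, and their transition maps converge to
those of $X$. Convergence of forms, currents and maps is read in these
charts. A differentiable trivialization lets us also view the $X_i$ as
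complex structures on $X$ converging to the given one, and identifies
their cohomology rings. We fix Hermitian forms $\gamma_i\to\gamma$ on
$X_i\to X$. Constants $C$ do not depend on $i$.

\subsection{Positive currents}
We normalize $dd^c$ and the Lelong number $\nu$ so that
$\nu(dd^c\log|z|,0)=1$. A general reference for the following facts is
\cite{Dem}.
\begin{enumerate}
\item[(P1)] A sequence of plurisubharmonic functions bounded in
$L^1_{\rm loc}$ has a subsequence converging in $L^1_{\rm loc}$ and almost
everywhere to a plurisubharmonic function. Closed positive
$(1,1)$-currents of bounded mass on a ball have, on any smaller concentric
ball, plurisubharmonic potentials bounded in $L^1$.
\item[(P2)] If closed positive $(1,1)$-currents $T_i$ converge weakly to
$T$ and $z_i\to z$, then $\nu(T,z)\ge\limsup\nu(T_i,z_i)$. The set
$\{z:\nu(T,z)\ge1\}$ is analytic, by Siu's theorem \cite{Siu}.
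\item[(P3)] Let $\Delta$ be a closed complex submanifold of positive
codimension in a Hermitian manifold $(W,\eta)$. Near any compact subset of
$W$ there is a function $\psi$, smooth off $\Delta$, such that
$\psi=\log\dist(\cdot,\Delta)+O(1)$ and $dd^c\psi\ge-C\eta$
\cite[Lemma~2.1]{DP}.
\end{enumerate}
For the potentials in (P1), subtract from each current $dd^c$ of the
Newton potential of its trace. The remainders are closed forms with
harmonic coefficients. They are bounded as distributions, hence in
$C^\infty_{\rm loc}$, so they have locally uniformly bounded potentials.

\subsection{Periods of hyperk\"ahler manifolds}
The second cohomology of a compact hyperk\"ahler manifold $Y$ of dimension
$2m$ carries the Beauville--Bogomolov form $q$. It is primitive and
integral, has signature $(3,b_2-3)$, and satisfies Fujiki's relation
\begin{equation}\label{Fujiki}
\int_Y h^{2m}=c\,q(h)^m,\qquad c>0,
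\end{equation}
which determines it up to sign \cite{Bea,Fuj}. The \emph{period} of $Y$ is
the oriented plane $P\subset H^2(Y,\R)$ spanned by the real and imaginary
parts of the symplectic form. It is positive definite, and
$P^\perp=H^{1,1}(Y,\R)$. A marking is an isometry of $H^2(Y,\Z)$ with a
fixed lattice $\Lambda$. The period domain is the space of oriented
positive planes in $\Lambda\otimes\R$.
\begin{enumerate}
\item[(H1)] The Kuranishi family of $Y$ has a smooth base and
hyperk\"ahler fibers, and its period map is an open embedding. Fibers with
$\NS=0$ are dense \cite{Bea,Hu1}.
\item[(H2)] If $\NS(Y)=0$ and $h\in P^\perp$ has $q(h)>0$, then $h$ or
$-h$ is a K\"ahler class \cite{Hu1}, \cite[Section~5]{Hu3}.
\item[(H3)] On each connected component of the moduli space of marked
hyperk\"ahler manifolds, the period map is surjective, and it is injective
on the set of points with $\NS=0$ \cite{Hu1,Ver,Hu3}.
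\item[(H4)] The marked hyperk\"ahler manifolds of a given diffeomorphism
type lie in finitely many such components \cite{Hu2,Ver}; see also
\cite{Loo}.
\end{enumerate}

\subsection{Stable sheaves on a K3 surface}
Stability always means slope stability. Let $S$ be a K3 surface and
$\omega$ a K\"ahler class.
\begin{enumerate}
\item[(S1)] For a Mukai vector $w$ of positive rank, $M_w(S,\omega)$ is a
smooth open subset of the moduli space of simple sheaves. It has local
universal families, its tangent vectors are the first-order deformations
of sheaves, and flat families define holomorphic maps to it
\cite{KO,Muk}. The open subset $M_w^{\rm lf}(S,\omega)$ of vector bundles
is K\"ahler: it is a moduli space of Hermite--Einstein connections
\cite{UY} and carries the Weil--Petersson metric
\cite[Chapter~VII]{Kob}.
\item[(S2)] If $S$ is not projective, then in every positive rank and with
every first Chern class in $\NS(S)$ there is an \emph{irreducible} vector
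bundle, that is, one with no nonzero coherent subsheaf of smaller rank
\cite[Proposition~2.3]{PT}. Such a bundle is stable, hence simple.
\end{enumerate}
Now let $v=(r,\xi,a)$ be as in Theorem~\ref{moduli theorem}, with $r\ge2$
and $v^2\ge0$.
\begin{enumerate}
\item[(S3)] For $v$-generic $\omega$, the space $M_v(S,\omega)$ is a
compact connected holomorphically symplectic manifold of dimension
$v^2+2$, deformation equivalent to a Hilbert scheme of points on a K3
surface. It is hyperk\"ahler if $S$ is projective
\cite[Theorems~1.1 and~3.4]{PT}.
\item[(S4)] The $v$-generic classes form a union of open convex cones in
$H^{1,1}(S,\R)$, the \emph{chambers} \cite[Section~2.2]{PT}. The space
$M_v(S,\omega)$ depends only on the chamber of $\omega$.
\end{enumerate}
The last assertion is stated in \cite[Proposition~3.2]{PT} for projective
surfaces, but projectivity plays no role. A sheaf that loses stability
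along a segment of K\"ahler classes is strictly semistable at some point
of it \cite[Lemma~3.1]{PT}. At a $v$-generic point,
\cite[Lemma~2.5]{PT} would give $r\zeta=s\xi$ with $0<s<r$ and
$\zeta\in\NS(S)$, contrary to coprimality.

\section{The periods of a strongly Gauduchon limit}\label{periods}

The second inequality below is the usual mass bound on a strongly
Gauduchon manifold; compare \cite{Pop} and \cite[Lemma~3.1]{LS}. Combined
with the first, it also controls the periods.

\begin{lemma}\label{mass}
Let $X_i\to X$, with $X$ strongly Gauduchon of dimension $d$, and fix a
norm on $H^2(X,\R)$. There is a linear form $\ell$ on $H^2(X,\R)$ such
that, for large $i$, every K\"ahler form $\alpha$ on $X_i$ satisfies
$$
C^{-1}\|[\alpha]\|\le\int_{X_i}\alpha\wedge\gamma_i^{d-1}
\le\ell([\alpha]).
$$
\end{lemma}
\begin{proof}
The pointwise norm of a positive form is controlled by its trace. Pairing
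$\alpha$ with fixed closed forms representing a basis of $H^{2d-2}(X,\R)$
therefore gives the first inequality. Next scale the closed form $\Psi$ so
that $\Psi^{d-1,d-1}\ge2\gamma^{d-1}$ on $X$. For large $i$, its
$(d-1,d-1)$-component on $X_i$ is at least $\gamma_i^{d-1}$. Take
$\ell(h)=\int_Xh\cup[\Psi]$.
\end{proof}

\begin{proposition}\label{period limit}
In addition, let the $X_i$ be hyperk\"ahler, with $\NS(X_i)=0$ and with
the same form $q$ on $H^2(X,\R)$. If their periods $P_i$ converge to $P$
in the Grassmannian of all oriented planes, then $q$ is positive definite
on $P$.
\end{proposition}
\begin{proof}
By (H2) and Lemma~\ref{mass}, for large $i$ we have
\begin{equation}\label{cone bound}
\|h\|\le C|\ell(h)|
\end{equation}
whenever $h\in P_i^\perp$ and $q(h)>0$. Since $q$ is nondegenerate,
$P_i^\perp\to P^\perp$. Hence \eqref{cone bound} holds for all
$h\in P^\perp$ with $q(h)>0$. Such an $h$ exists, because $P^\perp$ has
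codimension two and $q$ has three positive directions.

The form $q$ is semipositive on $P$. If it is not definite, there is a
nonzero $e\in P\cap P^\perp$. For all $s\in\R$ we then have
$h+se\in P^\perp$ and $q(h+se)=q(h)>0$, so
$$
0<\|h+se\|\le C|\ell(h)+s\ell(e)|.
$$
The right side never vanishes, which forces $\ell(e)=0$. It is then
constant, whereas $\|h+se\|$ is unbounded. This is a contradiction.
\end{proof}

The Torelli theorem now applies as in \cite[Proposition~2.4]{Per} and
\cite[Section~2]{LS}.

\begin{corollary}\label{comparison}
Let $X$ be a strongly Gauduchon limit of compact hyperk\"ahler manifolds.
There exist a sequence $X_i\to X$, a hyperk\"ahler manifold $Y$, a
sequence $Y_i\to Y$ in its Kuranishi family, K\"ahler forms
$\omega_i\to\omega$ on $Y_i\to Y$, and biholomorphisms $f_i:X_i\to Y_i$
such that
\begin{equation}\label{energy}
\sup_i\int_{X_i}f_i^*\omega_i\wedge\gamma_i^{d-1}<\infty.
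\end{equation}
\end{corollary}
\begin{proof}
The given hyperk\"ahler fibers occur in the Kuranishi family of $X$, at
parameters tending to $0$. That family is complete at these parameters.
By (H1) we can move them slightly and obtain hyperk\"ahler manifolds
$X_i\to X$ with $\NS(X_i)=0$.

By \eqref{Fujiki}, after passing to a subsequence the $X_i$ have the same
form $q$, so they are marked by $\Lambda=(H^2(X,\Z),q)$. By (H4) we may
assume that they lie in one component of the marked moduli space. We may
also assume that $P_i\to P$, and $P$ is in the period domain by
Proposition~\ref{period limit}.

By (H3), this component contains a marked manifold $Y$ with period $P$.
By (H1), there are $Y_i\to Y$ with periods $P_i$. By (H3) again, there are
biholomorphisms $f_i:X_i\to Y_i$ respecting the markings. Choose K\"ahler
forms $\omega_i$ converging smoothly to a K\"ahler form $\omega$ on $Y$
\cite{KS}. The classes $[f_i^*\omega_i]$ converge in $\Lambda\otimes\R$,
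so Lemma~\ref{mass} gives \eqref{energy}.
\end{proof}

\section{Limits of holomorphic maps via Lelong numbers}
\label{compactness}

The next statement is the compactness theorem of
\cite[Proposition~3.3]{LS}. We deduce it from (P1)--(P3).

\begin{proposition}\label{limit map}
Let $X_i\to X$ and $Y_i\to Y$, where $\dim X=d$ and the second family
$\Y$ has a smooth base. Let K\"ahler forms $\omega_i$ on $Y_i$ converge
smoothly to a K\"ahler form on $Y$. Suppose that the holomorphic maps
$f_i:X_i\to Y_i$ satisfy \eqref{energy}. Then a subsequence converges,
locally uniformly with all derivatives outside a proper analytic subset
$A\subset X$, to a meromorphic map $f:X\dashrightarrow Y$.
\end{proposition}
\begin{proof}
Fix a Hermitian metric on $\Y$ and apply (P3) to the diagonal of
$\Y\times\Y$. Near $Y\times Y$ we obtain a function
$$
\psi(y',y)=\log\dist(y',y)+O(1).
$$
After multiplying all the $\omega_i$ by one large constant, we have
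$\pr_1^*\omega_i+\pr_2^*\omega_i+dd^c\psi\ge0$ on $Y_i\times Y_i$. Let
$\Theta_i$ be the pullback of this current to $X_i\times Y_i$ by
$f_i\times\mathrm{id}$. On a product $U\times V$ of our coordinate balls,
$\Theta_i$ has the plurisubharmonic potential
\begin{equation}\label{potential}
u_i(x,y)=\varphi_i(x)+\rho_i(y)+\psi(f_i(x),y),
\end{equation}
where $dd^c\varphi_i=f_i^*\omega_i$ and $dd^c\rho_i=\omega_i$.

We take the $\rho_i$ uniformly bounded. By \eqref{energy} and (P1), we can
take the $\varphi_i$ bounded in $L^1(U)$. The last term of
\eqref{potential} is bounded in $L^1(V)$ uniformly in $x$ and $i$, since
it has only a logarithmic pole. So, by (P1), along a subsequence
$$
\varphi_i\to\varphi,\qquad u_i\to u
$$
in $L^1_{\rm loc}$ and almost everywhere, in each of the finitely many
charts, with plurisubharmonic limits. The $\Theta_i$ are globally defined
and the transition maps converge. Hence the currents $dd^cu$ patch to a
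closed positive current $\Theta$ on $X\times Y$. By Siu's theorem,
$$
Z=\{z\in X\times Y:\nu(\Theta,z)\ge1\}
$$
is analytic. Write $Z_x\subset Y$ for its fiber over $x\in X$.

\smallskip
\noindent\emph{Claim 1. If $x_i\in X_i$ and $(x_i,f_i(x_i))\to(x,y)$ along
a subsequence, then $y\in Z_x$.}

For each fixed $i$ the map $f_i$ is Lipschitz. Thus
$u_i(z)\le\log|z-z_i|+O(1)$ as $z\to z_i=(x_i,f_i(x_i))$, which means that
$\nu(\Theta_i,z_i)\ge1$. The claim follows from (P2). As $\Y$ is proper
over its base, it implies that no $Z_x$ is empty.

\smallskip
\noindent\emph{Claim 2. For almost every $x$, the set $Z_x$ is a single
point.}

By Fubini's theorem, almost every $x\in U$ has the following properties:
$\varphi_i(x)$ has a finite limit, and for each chart $V$ we have
$u_i(x,y)\to u(x,y)$ for almost all $y\in V$. Fix such an $x$ and let
$p\in Y$ be a cluster point of $f_i(x)$. Passing to the limit in
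\eqref{potential} along a subsequence with $f_i(x)\to p$ gives
$$
u(x,y)\ge\log\dist(p,y)-C_x
$$
for almost all $y\in V$. Since $u$ is upper semicontinuous, this holds for
all $y\in V$. If $y\ne p$, then $u(x,y)$ is finite and
$\nu(\Theta,(x,y))=0$. Therefore $Z_x=\{p\}$.

\smallskip
The set $Z$ has finitely many irreducible components, and their images in
$X$ are analytic by Remmert's theorem. By Claim~1, some component maps
onto $X$. By Claim~2, each such component has degree one over $X$, so it
is the graph of a meromorphic map, and any two of these maps agree almost
everywhere. There is thus exactly one such component, the graph of
$f:X\dashrightarrow Y$.

Let $A$ be the union of the indeterminacy set of $f$ and the images of the
other components. For $x\notin A$ we have $Z_x=\{f(x)\}$, so Claim~1 shows
that $f_i(x_i)\to f(x)$ whenever $x_i\to x$. This is locally uniform
convergence on $X\setminus A$. The derivatives converge by Cauchy's
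formula.
\end{proof}

\section{Proof of Theorem~\ref{limit theorem}: the bimeromorphic model}
\label{limit proof}

\begin{proof}
Apply Proposition~\ref{limit map} to the biholomorphisms of
Corollary~\ref{comparison}. It remains to show that the limit
$f:X\dashrightarrow Y$ has degree one. As in \cite{LS2}, we use normalized
volume forms.

The dimension $d$ is even. Choose holomorphic $d$-forms $\tau_i$ on $Y_i$
with $\int_{Y_i}\tau_i\wedge\bar\tau_i=1$, and put
$\sigma_i=f_i^*\tau_i$. Then $\int_{X_i}\sigma_i\wedge\bar\sigma_i=1$ as
well. In every chart, the coefficients of $\sigma_i$ and $\tau_i$ are
holomorphic functions bounded in $L^2$. By Montel's theorem, a subsequence
converges uniformly to holomorphic $d$-forms $\sigma$ on $X$ and $\tau$ on
$Y$, with the same normalization.

On $X\setminus A$ we have $f^*\tau=\sigma$. Since $\sigma$ is not
identically zero, $f$ is dominant and generically finite, and
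$$
\deg f=\deg f\int_Y\tau\wedge\bar\tau
=\int_{X\setminus A}f^*(\tau\wedge\bar\tau)
=\int_X\sigma\wedge\bar\sigma=1.
$$
Thus $f$ is a bimeromorphic map from $X$ to the hyperk\"ahler manifold
$Y$.
\end{proof}

\section{Universal extensions on a nonprojective K3 surface}
\label{extensions}

Let $S$, $v$ and $\omega$ be as in Theorem~\ref{moduli theorem}, and put
$M=M_v(S,\omega)$. In this section $S$ is nonprojective and $r\ge2$. We
first arrange that all degrees are integers.

\begin{lemma}\label{integral degrees}
Every chamber contains a class $\omega'$ such that
$\omega'\cdot\NS(S)=\Z$ and $\omega'\cdot\xi$ is prime to $r$.
\end{lemma}
\begin{proof}
The intersection form on $H^{1,1}(S,\R)$ is nondegenerate. Hence the map
$$
H^{1,1}(S,\R)\longrightarrow\Hom(\NS(S),\R)
$$
is surjective, and therefore open. The chamber is an open cone, so it
contains a class $\omega_1$ with integer values on $\NS(S)$. Write
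$\xi=k\xi'$ with $\xi'$ primitive and $k$ prime to $r$; note that
$\xi\ne0$ because $r\ge2$. By surjectivity, some $\beta\in H^{1,1}(S,\R)$
has integer values on $\NS(S)$ and satisfies $\beta\cdot\xi'=1$. For a
large integer $j$, the class $jr\omega_1+\beta$ is in the chamber, and its
value on $\xi$ is congruent to $k$ modulo $r$. Divide this class by the
positive generator of its group of values on $\NS(S)$.
\end{proof}

By (S4) we may replace $\omega$ by $\omega'$ without changing $M$. Choose
integers $r_0>r$ and $d_0$ with
\begin{equation}\label{Bezout}
r_0(\omega\cdot\xi)-rd_0=1.
\end{equation}
By (S2) there is an irreducible vector bundle $E$ of rank $r_0$ and degree
$d_0$. Then
\begin{equation}\label{vanishing}
\Hom(F',E)=\Hom(E,F')=0
\quad\text{for every torsion-free $F'$ of rank $r$.}
\end{equation}
Indeed, the image of a nonzero map $F'\to E$, or the kernel of a nonzero
map $E\to F'$, would be a nonzero subsheaf of $E$ of rank less than $r_0$.

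Let $F\in M$. By \eqref{vanishing} and Serre duality,
$\Hom(F,E)=\Ext^2(F,E)=0$. By Riemann--Roch, $N=\dim\Ext^1(F,E)$ does not
depend on $F$. A basis of $\Ext^1(F,E)$ defines the universal extension
\begin{equation}\label{universal}
0\longrightarrow E^{\oplus N}\longrightarrow G_F\longrightarrow F
\longrightarrow0.
\end{equation}
The sheaf $G_F$ is torsion-free, has Mukai vector $w=v+Nv(E)$, and up to
isomorphism is independent of the basis. Since $E$ is simple, the
connecting map
\begin{equation}\label{connecting}
\Hom(E^{\oplus N},E)\longrightarrow\Ext^1(F,E)
\end{equation}
is bijective.

\begin{proposition}\label{stable bundle}
For every $F\in M$, the sheaf $G=G_F$ is a stable vector bundle.
\end{proposition}
\begin{proof}
\emph{Local freeness.} Consider the exact sequence
$$
\Ext^1(F,E)\longrightarrow H^0(S,\sExt^1(F,E))\longrightarrow
H^2(S,F^*\otimes E).
$$
The last group is dual to $\Hom(E,F^{**})$, which is zero by
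\eqref{vanishing}. Since \eqref{connecting} is surjective, the first arrow
in the exact sequence of sheaves
$$
\sHom(E^{\oplus N},E)\longrightarrow\sExt^1(F,E)\longrightarrow
\sExt^1(G,E)\longrightarrow0
$$
is therefore surjective on global sections. Its target has finite support,
so it is surjective as a map of sheaves. Hence $\sExt^1(G,\cO_S)=0$. A
torsion-free sheaf on a smooth surface has local projective dimension at
most one, so $G$ is locally free.

\emph{Stability.} Put $\theta=r_0\deg-d_0\rk$. This is an additive integer
valued function on coherent sheaves, and $\theta/\rk=r_0\mu-d_0$, where
$\mu$ is the slope. By \eqref{Bezout},
$$
\theta(E)=0,\qquad\theta(F)=\theta(G)=1.
$$
It suffices to show that $\theta(Q)\ge1$ for every nonzero torsion-free
quotient $Q$ of $G$. For if also $\rk Q<\rk G$, this gives
$\theta(Q)/\rk Q>\theta(G)/\rk G$, that is, $\mu(Q)>\mu(G)$.

Suppose instead that some such $Q$ has $\theta(Q)\le0$, and take one of
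least rank. Its nonzero torsion-free quotients of smaller rank have
$\theta>0$, so $Q$ is stable. Moreover $\mu(Q)\le\mu(E)<\mu(F)$. Thus
$\Hom(F,Q)=0$, and the map $G\to Q$ is nonzero on one of the copies of $E$
in \eqref{universal}. By stability of $E$ and $Q$, this map $E\to Q$ is
injective and the two sheaves have the same rank and degree. The
determinant of $E\to Q^{**}$ is then a nonzero section of a line bundle of
degree zero, so it has no zeros. It follows that $E\simeq Q=Q^{**}$. But
$\Hom(G,E)=0$, because $\Hom(F,E)=0$ and \eqref{connecting} is injective.
This is a contradiction.
\end{proof}

\begin{theorem}\label{embedding}
The map $\iota:M\to M_w^{\rm lf}(S,\omega)$, $F\mapsto G_F$, is an
injective holomorphic immersion.
\end{theorem}
\begin{proof}
Let $\F$ be a universal family on $S\times U$, where $U\subset M$ is a
neighborhood of a point $F$, and let $E_U$ be the pullback of $E$ to
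$S\times U$. The dimensions of all the groups $\Ext^j(\F_u,E)$ are
independent of $u\in U$. Therefore the relative sheaves $\sExt^j$ of the
pair $(\F,E_U)$ over $U$ are locally free and commute with base change
\cite{BPS}. After shrinking $U$, we find $N$ classes in $\Ext^1(\F,E_U)$
that restrict to a basis of $\Ext^1(\F_u,E)$ for every $u$. They define an
extension
$$
0\longrightarrow E_U^{\oplus N}\longrightarrow\cG\longrightarrow\F
\longrightarrow0
$$
of $U$-flat sheaves, whose restriction to each fiber is \eqref{universal}.
By Proposition~\ref{stable bundle} and (S1), $\iota$ is holomorphic.

Since $\Hom(E,F)=0$, the subsheaf $E^{\oplus N}\subset G_F$ is the sum of
the images of all maps $E\to G_F$. Hence $G_F$ determines $F$, and $\iota$
is injective.

The same reasoning applies to first-order deformations. Restrict the
extension of families along a tangent vector at $F$. With
$\varepsilon^2=0$, flatness gives an exact sequence of
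$\cO_S[\varepsilon]$-modules
$$
0\longrightarrow E^{\oplus N}[\varepsilon]\longrightarrow\cG_\varepsilon
\longrightarrow\F_\varepsilon\longrightarrow0.
$$
As an $\cO_S$-module, $\F_\varepsilon$ is an extension of $F$ by $F$, so
$\Hom_{\cO_S}(E,\F_\varepsilon)=0$. Thus $E^{\oplus N}[\varepsilon]$ is
the sum of the images of all $\cO_S$-linear maps $E\to\cG_\varepsilon$. If
$d\iota$ kills the tangent vector, there is a trivialization
$\cG_\varepsilon\simeq G_F[\varepsilon]$. It respects the subsheaves just
described, so it induces a trivialization
$\F_\varepsilon\simeq F[\varepsilon]$. The tangent vector is therefore
zero.
\end{proof}

\section{Proof of Theorem~\ref{moduli theorem}: the K\"ahler metric}
\label{moduli proof}

\begin{proof}
If $r=1$, then $M=M_v(S,\omega)$ is the Hilbert scheme $S^{[n]}$, which is
hyperk\"ahler \cite{Bea,Var}. If $r\ge2$ and $S$ is projective, the
theorem is contained in (S3). In the remaining case,
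Theorem~\ref{embedding} immerses $M$ in a manifold that is K\"ahler by
(S1). Hence $M$ is K\"ahler.

By (S3), $M$ is compact, holomorphically symplectic, and deformation
equivalent to the Hilbert scheme of $n$ points on a K3 surface. In
particular it is simply connected, $b_2(M)\ge22$, and \eqref{Fujiki} holds
on $M$ for a form $q$ of signature $(3,b_2-3)$. By the decomposition
theorem \cite{Bea}, a simply connected compact K\"ahler manifold with a
holomorphic symplectic form is a product of hyperk\"ahler manifolds.

Suppose that $M=M_1\times M_2$ with both factors of positive dimension.
A class $h$ pulled back from either factor has $h^{2n}=0$, so $q(h)=0$.
Then $H^2(M,\R)=H^2(M_1,\R)\oplus H^2(M_2,\R)$ is a sum of two isotropic
subspaces, each of dimension at most three. This contradicts
$b_2(M)\ge22$. So there is only one factor, and $M$ is a hyperk\"ahler
manifold of $K3^{[n]}$-type.
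\end{proof}

\end{document}
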